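\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\newcommand{\bN}{{\mathbb{N}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\ol}{\overline}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Values of quartic polynomials in two variables]{A short proof that quartic polynomials in two variables do not represent exactly the non-negative integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Xiao and Yamagishi that no quartic $F \in \bQ[x,y]$ satisfies $F(\bZ^2) = \bZ_{\geq 0}$. The only results it quotes are the solvability of Pell's equation and quadratic reciprocity.
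\end{abstract}

\maketitle

\section{Introduction}

Two of the oldest theorems of additive number theory describe $\bZ_{\geq 0}$ as the set of values of a polynomial at integer points.

\begin{theorem}[Lagrange, 1770; Gau{\ss}, 1796]
Each of the polynomials
$$
w^2 + x^2 + y^2 + z^2
\quad \textnormal{and} \quad
\tfrac12 (x^2 + x + y^2 + y + z^2 + z)
$$
has value set $\bZ_{\geq 0}$ as its variables range over $\bZ$.
\end{theorem}

Thus three variables are enough for this purpose, and one is easily seen to be too few. The remaining case was raised by Lew \cite{L} in 1981 and again by Poonen \cite{P} in 2009.

\begin{question}[Lew--Poonen]
\label{QLP}
Is $\bZ_{\geq 0}$ equal to $F(\bZ^2)$ for some $F \in \bQ[x,y]$?
\end{question}

Stanley \cite{S} proposed a quantitative version. To state it, we write
$$
R_F(N) = \# \big( F(\bZ^2) \cap [0,N] \big).
$$

\begin{question}[Stanley]
\label{QS}
If $F \in \bQ[x,y]$ maps $\bZ^2$ into $\bZ_{\geq 0}$, must we have $R_F(N) \ll N/\sqrt{\log N}$?
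\end{question}

By a theorem of Landau \cite{La}, this order of growth is attained by $x^2 + y^2$, and hence also by the quartic $x^2 + (y + x^2)^2$. Xiao and Yamagishi \cite[Theorem 1.5]{XY} settled Question \ref{QLP} in degree $4$.

\begin{theorem}[Xiao--Yamagishi]
\label{mainthm}
If $F \in \bQ[x,y]$ has degree $4$, then $F(\bZ^2) \neq \bZ_{\geq 0}$.
\end{theorem}

Their proof, the only one known to us, sorts the polynomials by the common factors of their homogeneous parts and by the multiplicities of those factors. The resulting cases call on the approximation theorems of Dirichlet and Roth, Bernays' theorem on binary quadratic forms, Siegel's theorem on integral points, the parametrization of curves of genus zero, and a quantitative form of Hilbert's irreducibility theorem. A preprint of Xiao \cite{X} applies a similar strategy in degree $6$, and uses Theorem \ref{mainthm} as an input.

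The proof in this paper needs none of these tools, and it yields a structural statement. Let us call $F \in \bQ[x,y]$ \textit{sparse} if $R_F(N) \ll N^{3/4}$, and \textit{of norm type} if
$$
F = \alpha U^2 + \beta V^2 + \gamma
$$
for some $\alpha, \beta \in \bQ_{>0}$, $\gamma \in \bQ$ and $U, V \in \bQ[x,y]$, where $V = 0$ is allowed.

\begin{theorem}
\label{dichotomy}
Let $F \in \bQ[x,y]$ have degree at most $4$, and suppose $F \geq 0$ on $\bZ^2$. Then $F$ is sparse or of norm type.
\end{theorem}

If one does admit Bernays' theorem, the answer to Question \ref{QS} in these degrees follows at once. For irreducible quartics this is \cite[Theorem 1.6]{XY}.

\begin{corollary}
\label{stanley}
Let $F$ be as in Theorem \ref{dichotomy}. Then $R_F(N) \ll N/\sqrt{\log N}$.
\end{corollary}

\subsection{Outline of the proof}
Let $F_4$ denote the homogeneous part of $F$ of degree $4$, which may be zero. We divide the argument according to whether $F_4$ has a non-trivial rational zero. Everything rests on the following three propositions, which are proved independently of one another in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}. The first has no restriction on the total degree.

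\begin{proposition}
\label{prop1}
Let $F \in \bQ[x,y]$ have degree at most $2$ in $y$, and suppose $F \geq 0$ on $\bZ^2$. Then $F$ is sparse or of norm type.
\end{proposition}

\begin{proposition}
\label{prop2}
Let $F \in \bQ[x,y]$ have degree $4$, and suppose $F \geq 0$ on $\bZ^2$. If $F_4$ has no zero in $\bQ^2 \setminus \{\mathbf{0}\}$, then $F$ is sparse or of norm type.
\end{proposition}

\begin{proposition}
\label{prop3}
If $F \in \bQ[x,y]$ is of norm type, then some non-negative integer does not belong to $F(\bZ^2)$.
\end{proposition}

\begin{proof}[Deduction of Theorems \ref{dichotomy} and \ref{mainthm}]
Let $F$ be as in Theorem \ref{dichotomy}. By Proposition \ref{prop2} we may assume that $F_4$ vanishes at a primitive integer vector. A $\operatorname{GL}_2(\bZ)$-change of variables affects neither the hypotheses nor the conclusion, so we may take this vector to be $(0,1)$. Then $F$ has degree at most $3$ in $y$. A cubic in one variable cannot be non-negative on $\bZ$, so the coefficient of $y^3$ vanishes at every integer $x$, and hence identically. Proposition \ref{prop1} now gives Theorem \ref{dichotomy}.

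If $F(\bZ^2) = \bZ_{\geq 0}$, then $R_F(N) = N + 1$, so $F$ is not sparse. By Proposition \ref{prop3} it is not of norm type either. Thus Theorem \ref{dichotomy} implies Theorem \ref{mainthm}.
\end{proof}

Several ingredients come from \cite{XY}. These are the overall plan of playing negative values against density, the completion of the square in $y$ after a unimodular substitution and a polynomial division \cite[Section 4]{XY}, and the completion of the square when $F_4$ is a multiple of the square of an indefinite form \cite[Proposition 5.5]{XY}. There these computations are applied to special families left over by the earlier case analysis. Two observations let us apply them from the start and drop that analysis. In Section \ref{sec2}, non-negativity at one integer point of a vertical line gives a strong lower bound along the rest of the line; the points where the bound may fail lie on finitely many curves, on which we count values instead of points. In particular, reducible polynomials need no separate treatment. In Section \ref{sec3}, a single unit of a real quadratic field controls all the terms of lower degree simultaneously. The congruence argument of Section \ref{sec4} is classical; Vsemirnov \cite{V} uses it in much the same way to prove the Fueter--P\'olya theorem.

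\medskip

\textit{Conventions and Notations.} We write $\bN$ for the set of positive integers, and $N \geq 2$ is an integer. Constants implied by $O$, $\ll$ and $\gg$ may depend on $F$ and on other fixed data, but never on $N$ or on the point $(x,y)$. The zero polynomial has degree $-\infty$.

We use two textbook results \cite[Sections 17.5 and 5.2]{IR}. The first is that Pell's equation $g^2 - \Delta h^2 = 1$ has a solution $g, h \in \bN$ for every non-square $\Delta \in \bN$. The second is the reciprocity law for the Jacobi symbol: for coprime odd $\ell, n \in \bN$,
$$
\leg{-1}{\ell} = (-1)^{\frac{\ell - 1}{2}}, \qquad
\leg{2}{\ell} = (-1)^{\frac{\ell^2 - 1}{8}}, \qquad
\leg{n}{\ell} \leg{\ell}{n} = (-1)^{\frac{\ell - 1}{2} \cdot \frac{n - 1}{2}}.
$$

\section{Proof of Proposition \ref{prop1}}
\label{sec2}

We first check that certain curves contribute few values.

\begin{lemma}
\label{curve}
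Suppose $F \in \bQ[x,y]$ is non-negative on $\bZ^2$. Let $\Gamma$ be a line $x = x_0$ with $x_0 \in \bZ$, or a graph $y = g(x)$ with $g \in \bQ[x]$. Then $F$ takes $O(\sqrt{N})$ values in $[0,N]$ on $\Gamma \cap \bZ^2$.
\end{lemma}

\begin{proof}
A polynomial $f \in \bQ[t]$ that is non-negative on $\bZ$ cannot have degree $1$. Hence either $f$ is constant, or $0 \leq f(t) \leq N$ forces $|t| \ll \sqrt{N}$. In both cases $f(\bZ)$ has $O(\sqrt{N})$ elements in $[0,N]$. For the line, take $f(t) = F(x_0, t)$.

For the graph, choose $m \in \bN$ with $mg \in \bZ[x]$. For $x \in \bZ$, whether $g(x)$ is an integer depends only on $x$ modulo $m$. It therefore suffices to take $f(t) = F(j + mt, g(j + mt))$ for each $j \in \{1, \ldots, m\}$ with $g(j) \in \bZ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Write $F = a(x) y^2 + b(x) y + c(x)$. If $a$ is the zero polynomial, then letting $y \to \pm \infty$ shows that $b$ vanishes on $\bZ$. All values of $F$ are then taken on the graph $y = 0$, and $F$ is sparse by Lemma \ref{curve}.

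Suppose $a \neq 0$. Letting $y \to \infty$ shows that $a \geq 0$ on $\bZ$, so $a$ has even degree and positive leading coefficient. Divide in $\bQ[x]$ to get $b = 2aq + r$ with $\deg r < \deg a$, and put
$$
w = y + q(x), \qquad s = c - aq^2 - rq.
$$
Then
\begin{equation}
\label{shape1}
F = a(x) w^2 + r(x) w + s(x).
\end{equation}
Fix $m \in \bN$ with $mq \in \bZ[x]$. Each point of $\bZ^2$ is determined by the pair of integers $(x, mw)$.

Choose $T \geq 1$ such that $a(x) > |r(x)|$ whenever $|x| \geq T$. For any integer $x$ there is an integer $y$ with $|w| \leq 1/2$. Since $F \geq 0$ at this point, (\ref{shape1}) gives
\begin{equation}
\label{key}
s(x) \geq - a(x) \qquad (x \in \bZ, \ |x| \geq T).
\end{equation}

First suppose $\deg a \geq 2$. At every integer point with $|x| \geq T$ and $|w| \geq 3$, it follows from (\ref{shape1}) and (\ref{key}) that
$$
F \geq a(x) (w^2 - |w| - 1) \geq \tfrac12 a(x) w^2 \gg x^2 w^2.
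$$
If also $F \leq N$, then $x$ and $mw$ are non-zero integers whose product is $O(\sqrt{N})$, and there are $O(\sqrt{N} \log N)$ such pairs. Every other integer point lies on one of the finitely many curves
$$
x = x_0 \quad (x_0 \in \bZ, \ |x_0| < T), \qquad y = \frac{j}{m} - q(x) \quad (j \in \bZ, \ |j| < 3m).
$$
By Lemma \ref{curve} these contribute $O(\sqrt{N})$ values. Hence $F$ is sparse.

Now suppose $a$ is a positive constant, so that $r = 0$ and $F = a w^2 + s(x)$. By (\ref{key}), $s$ is bounded below on $\bZ$, so it is constant or has even degree and positive leading coefficient. If $\deg s \geq 4$, then $F \leq N$ forces $|w| \ll N^{1/2}$ and $|x| \ll N^{1/4}$, and $F$ is sparse. Otherwise, completing the square gives $s = \beta V^2 + \gamma$ with $\beta \in \bQ_{>0}$, $\gamma \in \bQ$ and $V \in \bQ[x]$ linear or zero, and $F$ is of norm type.
\end{proof}

\begin{remark}
It is necessary to allow denominators in $q$, which is taken to be integral in the proof of \cite[Proposition 4.1]{XY}. For example, $F = (x^2 + x + 1) y (y+1)$ has $q = 1/2$ and $s = -a/4$, so it is non-negative on $\bZ^2$ although $s$ is unbounded below. It also vanishes at infinitely many integer points, which is why Lemma \ref{curve} counts values.
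\end{remark}

\section{Proof of Proposition \ref{prop2}}
\label{sec3}

In this section a bar denotes conjugation in a real quadratic field $K = \bQ(\sqrt{d}) \subseteq \bR$, where $d \in \bN$ is not a square. It acts on polynomials through their coefficients. We need a standard consequence of Pell's equation.

\begin{lemma}
\label{unit}
Let $\theta \in K \setminus \bQ$, $\rho \in K$ and $\Lambda = \rho + \bZ + \bZ \theta$. Then there exists $\varepsilon \in K$ with $\varepsilon > 1$, $\ol{\varepsilon} = \varepsilon^{-1}$ and $\varepsilon \Lambda = \Lambda$.
\end{lemma}

\begin{proof}
The group $M = \bZ + \bZ \theta$ spans $K$ over $\bQ$, so there is $m \in \bN$ such that $mz$ and $mz\sqrt{d}$ lie in $M$ for $z = 1, \theta, \rho$. The same then holds for all $z \in \Lambda$. Take $g, h \in \bN$ with $g^2 - d m^2 h^2 = 1$ and put $\varepsilon = (g + mh\sqrt{d})^2$. Then $\varepsilon > 1$, $\varepsilon \ol{\varepsilon} = 1$ and
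$$
\varepsilon^{\pm 1} - 1 = m \big( 2 d m h^2 \pm 2 g h \sqrt{d} \big).
$$
Hence $\varepsilon^{\pm 1} z \in z + M = \Lambda$ for every $z \in \Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Since $F_4(x,y) = \lim_{n \to \infty} n^{-4} F(nx, ny)$, we have $F_4 \geq 0$ on $\bZ^2$, and so on $\bR^2$ by homogeneity and continuity. If $F_4$ is positive definite, then $F \leq N$ forces $|x|, |y| \ll N^{1/4}$, and $F$ is sparse.

Otherwise, as $A = F_4(1,0)$ is positive by hypothesis, the quartic $F_4(t,1)$ has a real root $\theta$. This root is irrational, and it is multiple because $F_4 \geq 0$. The square of its minimal polynomial therefore divides $F_4(t,1)$. Thus $K = \bQ(\theta)$ is a real quadratic field and
$$
F_4 = A X^2 Y^2, \qquad \textnormal{where } X = x - \theta y \textnormal{ and } Y = x - \ol{\theta} y.
$$
Write $F = \sum c_{ij} X^i Y^j$ with $c_{ij} \in K$. Conjugation fixes $F$ and exchanges $X$ and $Y$, so $c_{ji} = \ol{c_{ij}}$. Put
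$$
\rho = \frac{c_{12}}{2A}, \qquad u = X + \rho, \qquad v = Y + \ol{\rho}.
$$
Then $A u^2 v^2$ equals $A X^2 Y^2 + c_{12} X Y^2 + c_{21} X^2 Y$ up to terms of degree at most $2$. Consequently $F - A u^2 v^2$, as a polynomial in $u$ and $v$, has degree at most $3$ and contains neither $u v^2$ nor $u^2 v$. Since conjugation exchanges $u$ and $v$, we obtain
\begin{equation}
\label{shape2}
F = Q(uv) + P(u) + \ol{P}(v),
\end{equation}
where $Q \in \bQ[t]$ is quadratic with leading coefficient $A$, and $P \in K[t]$ satisfies $\deg P \leq 3$ and $P(0) = 0$.

As $(x,y)$ runs over $\bZ^2$, the pair $(u,v)$ runs over all $(z, \ol{z})$ with $z \in \Lambda = \rho + \bZ + \bZ\theta$. Let $\varepsilon$ be given by Lemma \ref{unit}. Replacing $z$ by $\varepsilon^n z$ does not change $z \ol{z}$, so the non-negativity of (\ref{shape2}) gives
$$
P(\varepsilon^n z) + \ol{P}(\varepsilon^{-n} \ol{z}) \geq - Q(z \ol{z}) \qquad (z \in \Lambda, \ n \in \bZ).
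$$
The right side is independent of $n$. On the left, the second term tends to $0$ as $n \to +\infty$, and the first tends to $0$ as $n \to -\infty$. By taking $z = \rho \pm j$ with $j$ a large integer, we can make $z$ and $\ol{z}$ both positive or both negative. It follows that neither $P(t)$ nor $\ol{P}(t)$ tends to $-\infty$ at either end of the real line. These two polynomials have the same degree, at most $3$, and vanish at $0$. So they are both zero, or both quadratic with positive leading coefficient.

If they are zero, then $F = Q(uv)$ with $uv \in \bQ[x,y]$. Completing the square in $Q$ shows that $F$ is of norm type, with $V = 0$.

If they are quadratic, then all three terms of (\ref{shape2}) are bounded below. Hence $F \leq N$ forces $|u|, |v| \ll N^{1/2}$, and so $|y| \ll N^{1/2}$. For each $y$ we can factor $F(x,y) = A \prod_{i=1}^4 (x - \xi_i)$ with complex $\xi_i$. If $0 \leq F(x,y) \leq N$, then $|x - \xi_i| \leq (N/A)^{1/4}$ for some $i$, which leaves at most $8 (N/A)^{1/4} + 4$ integers $x$. Therefore $F$ is sparse.
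\end{proof}

\section{Proof of Proposition \ref{prop3}}
\label{sec4}

\begin{proof}[Proof of Proposition \ref{prop3}]
Let $F = \alpha U^2 + \beta V^2 + \gamma$ be of norm type, and write $\alpha \beta = D e^2$ with $D \in \bN$ and $e \in \bQ$. Then $\alpha F - \alpha \gamma = (\alpha U)^2 + D (eV)^2$. Multiplying by the square of a common denominator, we obtain
\begin{equation}
\label{norm}
m F + k = U_1^2 + D V_1^2
\end{equation}
with $m \in \bN$, $k \in \bZ$ and $U_1, V_1 \in \bZ[x,y]$.

Put $\ell = 8Dm - 1$, and let $D_0$ be the odd part of $D$. By the reciprocity law,
$$
\leg{-1}{\ell} = -1, \qquad \leg{2}{\ell} = 1, \qquad \leg{D_0}{\ell} = (-1)^{\frac{D_0 - 1}{2}} \leg{-1}{D_0} = 1.
$$
Thus $\leg{-D}{\ell} = -1$, and $-D$ is a quadratic non-residue modulo some prime $p \mid \ell$. If $p$ divides $g^2 + D h^2$ with $g, h \in \bZ$, then it must divide both $g$ and $h$. So no integer of this form is congruent to $p$ modulo $p^2$. On the other hand $p \nmid m$, so there is an integer $n \geq 0$ with $mn + k \equiv p \pmod{p^2}$. By (\ref{norm}), $n \notin F(\bZ^2)$.
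\end{proof}

The proofs of Theorems \ref{mainthm} and \ref{dichotomy} are now complete. For the corollary alone we use the theorem of Bernays \cite{B}, in the following form: for fixed $D \in \bN$, there are $O(N/\sqrt{\log N})$ integers in $[0,N]$ of the shape $g^2 + D h^2$ with $g, h \in \bZ$.

\begin{proof}[Proof of Corollary \ref{stanley}]
The bound is clear for sparse $F$, so by Theorem \ref{dichotomy} we may assume that $F$ is of norm type. By (\ref{norm}), the map $t \mapsto mt + k$ sends $F(\bZ^2) \cap [0,N]$ injectively into the set of integers $g^2 + D h^2 \leq mN + |k|$, and Bernays' theorem applies.
\end{proof}

\end{document}
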